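\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\disc}{disc}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Pbar}{\overline{\mathcal{P}}}
\newcommand{\Ohat}{\widehat{\mathcal{O}}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\theoremstyle{plain}
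\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Lattice-polarized K3 surfaces of arbitrary rank]{Integral moduli of lattice-polarized K3 surfaces of arbitrary rank \\ and Brauer groups in cyclotomic towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bragg, Brakkee, and V\'arilly-Alvarado showed that the moduli stack of K3 surfaces polarized by a lattice $L$ of rank at most $10$ is reduced, flat, and lci over $\Z$. We remove the bound on the rank: if the stack is nonempty, it has these properties exactly when $L$ embeds primitively in the K3 lattice.

We describe the closure of the primitive locus by Drinfeld level structures on the formal Brauer group, and we find its smooth locus. This lets us determine which sublattices of the Picard lattice of a K3 surface in positive characteristic are Picard lattices of lifts. It also gives an explicit open subset of $\Spec\Z$ over which the stacks attached to very small ample cones are separated, in rank at most $19$.

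When $L$ has rank $19$, we extend the uniform bound on $\ell$-primary Brauer torsion from number fields of bounded degree to extensions of bounded degree of a cyclotomic tower.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Integral moduli spaces of lattice-polarized K3 surfaces}

The moduli theory of complex K3 surfaces with a prescribed sublattice of the Picard group was developed by Dolgachev~\cite{Dol96}. Bragg, Brakkee, and V\'arilly-Alvarado~\cite{BBV25} recently extended it to $\Spec\Z$. The first thing to ask of such an integral model is that it be flat. The obstacle is the supersingular locus: a supersingular K3 surface has Picard rank $22$, and yet it can move in a family of dimension $9$.

Let $\Lambda=U^{\oplus3}\oplus E_8(-1)^{\oplus2}$ be the K3 lattice. Let $L$ be an even lattice of rank $r$ that is \emph{hyperbolic}, i.e., of signature $(1,r-1)$, and let $\cA\subset L_\R$. We write $\cM=\cM_{(L,\cA)/\Z}$ for the stack of pairs $(X,j)$, where $X$ is a K3 surface and $j\colon L\hookrightarrow\Pic(X)$ is an isometric embedding such that $j(\cA\cap L)$ contains an ample class. This stack is Deligne--Mumford and locally of finite type over $\Z$, and the locus $\cP=\cP_{(L,\cA)/\Z}$ where $j$ is primitive is open \cite[Theorem~2.11, Proposition~2.12]{BBV25}. Let $\Pbar$ be the closure of $\cP$ in $\cM$, with its reduced structure.

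By \cite[Theorem~1.1(2)]{BBV25}, the stack $\Pbar$ is reduced, flat, and lci over $\Z$ when $r\leq10$. The range $11\leq r\leq20$ is left open in \cite[Remark~2.24]{BBV25}. Our main result settles every rank, with no restriction on the characteristic.

\begin{theorem}\label{thm:main}
Let $L$ be an even hyperbolic lattice of any rank $r$, and suppose that $\cP$ is nonempty. The following are equivalent.
\begin{enumerate}
\item The lattice $L$ admits a primitive embedding into $\Lambda$.
\item The stack $\Pbar$ is flat over $\Z$.
\item The stacks $\cM$, $\cP$, and $\Pbar$ are reduced, and are flat and lci over $\Z$ of relative dimension $20-r$ at every point.
\end{enumerate}
These conditions always hold when $r\leq11$. For each $r$ with $12\leq r\leq20$, they fail for some $L$.
\end{theorem}

In particular, if $\cP$ has a single point in characteristic $0$, then it is flat over all of $\Spec\Z$.

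As in Deligne's work~\cite{Del81}, we prove flatness by comparing the number of local equations with the dimension of the fibers. The new input is an inequality (Proposition~\ref{prop:key}): if a primitive sublattice of $\Lambda$ of rank $r$ also embeds in the Picard lattice of a supersingular K3 surface of Artin invariant $\sigma$, then $r+\sigma\leq21$.

\subsection{The closure of the primitive locus}

The stack $\Pbar$ is a union of irreducible components of $\cM$, so it does not automatically inherit the lci property. We find its local equations by adapting Drinfeld's construction of level structures~\cite[\S4]{Dri74} to the formal Brauer group.

\begin{theorem}\label{thm:closure}
Suppose that $L$ embeds primitively in $\Lambda$. Let $x=(X,j)$ be a point of $\cM$ over an algebraically closed field $k$ of characteristic $p>0$. Let $h\leq\infty$ be the height of $X$, and let $\Gamma$ be the torsion subgroup of $\Pic(X)/j(L)$.
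\begin{enumerate}
\item The point $x$ lies in $\Pbar$ if and only if $\Gamma$ is a $p$-group generated by at most $h$ elements.
\item If $x\in\Pbar$, then $\Pbar$ is smooth over $\Z$ at $x$ if and only if either
\begin{enumerate}
\item the map $c_1\circ j\colon L\otimes k\to\rH^1(X,\Omega^1_X)$ is injective, or
\item $p=2$, $h=1$, and $\#\Gamma=2$.
\end{enumerate}
Condition \textup{(a)} holds if $p\nmid\disc(L)$. It also holds if $\Gamma=0$ and $h<\infty$.
\item If $h=1$ and $\Gamma\simeq\Z/p^a$, then the completed local ring of $\Pbar_{W(k)}$ at $x$ is isomorphic to $W(k)[\zeta_{p^a}][[t_1,\dots,t_{20-r}]]$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:closure} corrects \cite[Theorem~1.1(1)]{BBV25}, according to which $\Pbar$ is smooth away from the supersingular locus. This is true of $\cP$, but not of its closure (Example~\ref{ex:ordinary}). The discrepancy comes from the assertion in \cite[2.16]{BBV25} that specialization of Picard lattices is primitive in finite height. We use neither statement.
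\end{remark}

\subsection{Lifts and separatedness}

At a given prime, the embedding condition of Theorem~\ref{thm:main} can be replaced by one that is read off from a Gram matrix. Equip $V=L/pL$ with the quadratic form $q(v)=v^2/2\bmod p$, and set
\[
V_0:=\{v\in V\mid q(v)=0\text{ and }v.w=0\text{ for all }w\in V\},\qquad u_p(L):=\dim V_0 .
\]
We call a quadratic space over $\F_p$ \emph{split} if it is an orthogonal sum of hyperbolic planes. The zero space is split.

\begin{definition}
The lattice $L$ is \emph{admissible at $p$} if $r+u_p(L)\leq21$, or if $r+u_p(L)=22$ and $V/V_0$ is split.
\end{definition}

\begin{theorem}\label{thm:lifting}
Let $X$ be a K3 surface of height $h\leq\infty$ over an algebraically closed field $k$ of characteristic $p>0$. Let $L\subset\Pic(X)$ be a subgroup containing an ample class, and let $\Gamma$ be the torsion subgroup of $\Pic(X)/L$. The following are equivalent.
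\begin{enumerate}
\item There is a projective lift of $X$ over a finite extension of $W(k)$ such that the Picard group of the geometric generic fiber specializes isomorphically onto $L$.
\item $L$ embeds primitively in $\Lambda$, and $\Gamma$ is a $p$-group generated by at most $h$ elements.
\item $L$ is admissible at $p$, and $\Gamma$ is a $p$-group generated by at most $h$ elements.
\end{enumerate}
\end{theorem}

Deligne~\cite{Del81} lifted a K3 surface together with one line bundle. Lieblich--Olsson~\cite[Proposition~A.1]{LO15} treated primitive sublattices of rank at most $10$; see also Charles~\cite[Proposition~1.5]{Cha16}, and Bragg~\cite{Bra23} for the twisted case. Lieblich--Maulik~\cite[\S4]{LM18} treated primitive sublattices when $h<\infty$. There are parallel results for special cycles on orthogonal Shimura varieties. Howard--Madapusi~\cite{HM22} prove flatness under a bound on the codimension, and for $r=20$ admissibility is the counterpart of the horizontality condition of Li--Zhang~\cite{LZ22}.

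Next, let $\fa\subset L_\R$ be a very small ample cone; we recall the definition in \S\ref{ss:cones}. By \cite[Corollary~1.3]{BBV25}, the stack $\cP_{(L,\fa)/\Z}$ becomes separated after inverting some integer. Lifting allows us to name such an integer.

\begin{theorem}\label{thm:separated}
Suppose that $L$ embeds primitively in $\Lambda$ and has rank $r\leq19$. Put $n_L=1$ if $r\leq10$. Otherwise, let $n_L$ be the product of the primes $p$ with $u_p(L)\geq20-r$, a divisor of $\disc(L)$. Then $\cP_{(L,\fa)/\Z[1/n_L]}$ is separated for every very small ample cone $\fa$.
\end{theorem}

\subsection{An arithmetic result in rank 19}

Fix a lattice $L$ of rank $19$ and a prime $\ell$. By \cite[Theorem~1.10]{BBV25}, the $\ell$-primary part of the transcendental Brauer group is uniformly bounded for primitively $L$-polarized K3 surfaces over number fields of bounded degree. This was first proved by V\'arilly-Alvarado--Viray~\cite{VAV17} for certain Kummer lattices, and by Cadoret--Charles~\cite{CC20} for all one-parameter families. We allow fields of unbounded, and even infinite, degree.

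\begin{theorem}\label{thm:brauer}
Fix positive integers $d$ and $M$, a prime $\ell$, and an even hyperbolic lattice $L$ of rank $19$. Put $\Omega=\Q(\mu_{M^\infty})$. There is a constant $B=B(d,M,\ell,L)$ such that
\[
\#\Br(\Xbar)^{\Gal(\Qbar/k)}\{\ell^\infty\}\leq B
\]
for every field $k\subset\Qbar$ with $[k\Omega:\Omega]\leq d$ and every K3 surface $X/k$ admitting a primitive embedding $L\hookrightarrow\Pic(\Xbar)$ whose image contains an ample class.
\end{theorem}

The case $M=1$ is the theorem just quoted. The extra input is Kato's theorem on Mordell--Weil groups in cyclotomic towers~\cite{Kat04}, a subject initiated by Mazur~\cite{Maz72}.

We do not remove the dependence on $\ell$. For $M=1$ this would be the rank $19$ case of V\'arilly-Alvarado's conjecture \cite[Conjecture~1.6]{BBV25}, which is closely tied to Serre's uniformity question~\cite{VAV17}. Proofs of Serre uniformity and of the Bombieri--Lang conjecture have recently been announced (see \cite[\S1.4]{Tur26}). Nothing here depends on those announcements.

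\subsection{Notation}

In \S\S\ref{s:local}--\ref{s:lifts}, $k$ is an algebraically closed field of characteristic $p>0$, $W=W(k)$, and $K=W[1/p]$. For $x\in\cM(k)$, we write $\Ohat_{\cM,x}$ for the completed local ring of $\cM_W$ at $x$. We identify $L$ with its image under $j$. For another hyperbolic lattice $L'$ we put $\cM_{L'}=\cM_{(L',L'_\R)/\Z}$. By the Hodge index theorem, any subgroup of $\Pic(X)$ containing an ample class is a hyperbolic lattice.

\section{Local Equations for the Moduli Stack}\label{s:local}

In this section, we recall the deformation theory of a K3 surface with line bundles. We keep track of the group law on the obstructions, which will be needed in \S\ref{s:closure}.

\subsection{The obstruction homomorphism}

Let $X$ be a K3 surface over $k$. It has a universal formal deformation $\cX$ over $R=W[[t_1,\dots,t_{20}]]$; see~\cite{Del81}. The following lemma is essentially due to Artin--Mazur~\cite{AM77}.

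\begin{lemma}\label{lem:obstruction}
There is a one-dimensional commutative formal group law $G$ over $R$, reducing to the formal Brauer group of $X$, and a homomorphism
\[
s\colon\Pic(X)\to G(\fm_R)
\]
with the following properties.
\begin{enumerate}
\item For every Artinian local $R$-algebra $A$ with residue field $k$, the map $\Pic(\cX_A)\to\Pic(X)$ is injective, with image $\{\xi\mid s(\xi)=0\text{ in }A\}$.
\item The linear term of $s(\xi)\bmod p$ is the functional on $\rH^1(X,T_X)$ given by cup product with $c_1(\xi)$, for a suitable identification $\rH^2(X,\cO_X)\simeq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a nilpotent commutative $R$-algebra $\fn$ of finite length, without unit, set
\[
\Phi(\fn)=\rH^2(X,1+\fn\otimes_R\cO_{\cX}).
\]
The sheaf appearing here is an iterated extension of copies of $\cO_X$. Hence its $\rH^1$ and $\rH^3$ vanish, and $\Phi$ is exact. We can therefore lift a generator of $\rH^2(X,\cO_X)$ to a compatible system of elements of the groups $\Phi\bigl(T\cdot(R/\fm_R^n)[T]/(T^{n+1})\bigr)$. This system defines a natural map of sets $\gamma\colon\fn\to\Phi(\fn)$, which is an isomorphism of groups when $\fn$ has length $1$.

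If $I\subset\fn$ is an ideal of length $1$, then addition $\fn\times I\to\fn$ is a map of algebras. So $\gamma(a+b)=\gamma(a)+\gamma(b)$ for $b\in I$. By exactness and induction on the length, $\gamma$ is bijective. Thus $\Phi$ is given by a formal group law $G$.

Now take cohomology of
\[
1\to1+\fm_A\cO_{\cX_A}\to\cO_{\cX_A}^\times\to\cO_X^\times\to1 .
\]
We get an exact sequence $0\to\Pic(\cX_A)\to\Pic(X)\to G(\fm_A)$, natural in $A$. Passing to the limit gives $s$ and proves (1). Part (2) is the usual formula for the obstruction over $k[\epsilon]$; see~\cite{Del81}.
\end{proof}

Let $x=(X,j)\in\cM(k)$, and let $e_1,\dots,e_r$ be a basis of $L$. The lemma gives
\begin{equation}\label{eq:local}
\Ohat_{\cM,x}=R/(s(e_1),\dots,s(e_r)).
\end{equation}
By Serre duality, it also gives
\begin{equation}\label{eq:tangent}
\dim T_x\cM_k=20-\dim c_1(L\otimes k),
\end{equation}
where $c_1$ takes values in $\rH^1(X,\Omega^1_X)$.

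If $\omega(T)\,dT$ is the invariant differential of $G$, then $\omega([p](T))\,[p]'(T)=p\,\omega(T)$. Therefore
\begin{equation}\label{eq:derivative}
[p]'(T)\in p\cdot R[[T]]^\times .
\end{equation}
In particular, $[p](T)\bmod p$ is a power series in $T^p$. Modulo $\fm_R$, it vanishes to order $p^h$, where $h$ is the height of $X$.

\subsection{Points in characteristic zero}\label{ss:charzero}

The stack $\cM_\Q$ is smooth of pure dimension $20-r$, because $c_1$ is injective on $L\otimes\C$ for a complex K3 surface. The substack $\cP_\Q$ is open and closed in $\cM_\Q$, because primitivity can be tested in $\rH^2(X(\C),\Z)$. Since $\cM_W$ is excellent, the ring $\Ohat_{\cM,x}[1/p]$ is regular for every $x\in\cM(k)$.

By an \emph{integral point} of a quotient $A$ of $R$, we mean a local $W$-homomorphism $\phi\colon A\to\cO$, where $\cO$ is the ring of integers of a finite extension of $K$. Recall that $A[1/p]$ is a Jacobson ring, and that its maximal ideals are exactly those defined by integral points.

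\begin{lemma}\label{lem:specialization}
An integral point $\phi\colon\Ohat_{\cM,x}\to\cO$ defines a projective lift of $X$ over $\cO$. Specialization identifies the Picard group of its geometric generic fiber with the kernel of $\phi\circ s\colon\Pic(X)\to G(\fm_\cO)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:obstruction}, every class in the kernel extends to the formal lift. One such class is ample. Hence the lift and all these classes algebraize, by Grothendieck's existence theorem.

Conversely, a line bundle on the geometric generic fiber is defined over the fraction field of a finite extension $\cO'$ of $\cO$. It extends to the lift over $\cO'$, which is a regular scheme. Its specialization $\xi$ therefore satisfies $\phi(s(\xi))=0$ in $\cO'$, and hence in $\cO$. Injectivity follows from Lemma~\ref{lem:obstruction}(1).
\end{proof}

\section{The Supersingular Locus and Flatness}\label{s:flat}

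In this section, we show that $\cM$ is flat and lci at every prime where $L$ is admissible.

\subsection{Quadratic spaces modulo $p$}

We use the following standard fact, valid also for $p=2$. An even unimodular $\Z_p$-lattice of rank $2m$ has split reduction modulo $p$ if and only if its \emph{signed determinant} $(-1)^m\det$ is a square in $\Z_p^\times$.

\begin{lemma}\label{lem:admissible}
If $L$ embeds primitively in $\Lambda$, or if $r\leq11$, then $L$ is admissible at every prime.
\end{lemma}

\begin{proof}
Write $u=u_p(L)$. If $r\leq11$, then $r+u\leq2r\leq22$, and equality forces $V/V_0=0$.

Suppose that $L\subset\Lambda$ is primitive. Then $V$ is a subspace of $\Lambda/p\Lambda$, which is split because $\Lambda$ has signed determinant $1$. The subspace $V_0$ is totally singular, and $V\subset V_0^\perp$. Thus $V/V_0$ is a subspace of $V_0^\perp/V_0$, a split space of dimension $22-2u$. It follows that $r-u\leq22-2u$, and that $V/V_0$ is split if equality holds.
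\end{proof}

Let $X$ be a supersingular K3 surface over $k$, i.e., one of infinite height, and put $N=\Pic(X)$. We recall the structure of $N$.
\begin{itemize}
\item It has rank $22$, and hence signature $(1,21)$. This is the supersingular case of the Tate conjecture; see \cite{Cha13,MP15} for odd $p$ and \cite{KMP16,IIK21} for $p=2$.
\item We have $N^\vee/N\simeq(\Z/p)^{2\sigma}$, where $1\leq\sigma\leq10$ is the Artin invariant. If $p=2$, then $y^2\in\Z$ for all $y\in N^\vee$. See \cite{Art74,Ogu79,RS81}.
\end{itemize}

\begin{proposition}\label{prop:key}
Let $L\subset N$ be a sublattice of rank $r$, not necessarily primitive. If $L$ is admissible at $p$, then $r+\sigma\leq21$.
\end{proposition}

\begin{proof}
By the facts above, there is a Jordan decomposition $N\otimes\Z_p=N_0\oplus N_1(p)$, with $N_0$ and $N_1$ even and unimodular of ranks $22-2\sigma$ and $2\sigma$.

We first recall why $E:=N_0/pN_0$ is not split (cf.~\cite{Ogu79}). Let $q_1$ be the quadratic form of $N_1$. Milgram's formula for the discriminant form of $N$ reads
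\[
\sum_{y\in N_1/pN_1}e^{2\pi i\,q_1(y)/p}=p^\sigma e^{2\pi i(1-21)/8}=-p^\sigma .
\]
For a split space this sum would be $+p^\sigma$. So the signed determinant of $N_1$ is not a square. Since $\det N=-p^{2\sigma}$, the product of the signed determinants of $N_0$ and $N_1$ is a square. Hence $E$ is not split.

Projection to $N_0$ induces a linear map $V=L/pL\to E$ that preserves the quadratic forms. Its kernel lies in $V_0$, so it is injective on any complement of $V_0$ in $V$. Thus $V/V_0$ is isometric to a subspace of $E$. Writing $u=u_p(L)$, we obtain
\[
r-u\leq22-2\sigma,\qquad\text{with strict inequality if $V/V_0$ is split.}
\]
On the other hand, admissibility says that
\[
r+u\leq22,\qquad\text{with strict inequality if $V/V_0$ is not split.}
\]
Adding the two inequalities gives $2r<44-2\sigma$.
\end{proof}

\begin{example}\label{ex:nonflat}
Let $X$ be supersingular with $\sigma=10$; such surfaces exist by \cite{Art74,RS81}. For $12\leq r\leq20$, choose a primitive sublattice $L\subset\Pic(X)$ of rank $r$ containing an ample class. Then $\cP_{(L,L_\R)/\Z}$ is nonempty. By Proposition~\ref{prop:key} and Lemma~\ref{lem:admissible}, the lattice $L$ has no primitive embedding into $\Lambda$. So this stack has empty generic fiber.
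\end{example}

\subsection{The dimension of the fibers}

\begin{lemma}\label{lem:chern}
Let $X$ be a K3 surface over $k$ of height $h$, and put $N=\Pic(X)$. If $h<\infty$, then $c_1\colon N\otimes k\to\rH^1(X,\Omega^1_X)$ is injective. If $h=\infty$, then its image has dimension at least $21-\sigma$.
\end{lemma}

\begin{proof}
The first assertion is \cite[Proposition~10.3]{vdGK00}; see also \cite[\S4]{LM18}.

Suppose that $h=\infty$. The crystalline Chern class embeds $N\otimes W$ isometrically in the unimodular $W$-lattice $\rH^2_{\mathrm{cris}}(X/W)$, which has the same rank. Comparing discriminants shows that the cokernel has length $\sigma$. So the image of $N\otimes k$ in $\rH^2_{\mathrm{dR}}(X)$ has dimension at least $22-\sigma$. This image lies in the step $F^1$ of the Hodge filtration, and the kernel of $F^1\to\rH^1(X,\Omega^1_X)$ has dimension $1$.
\end{proof}

\begin{theorem}\label{thm:flat}
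Suppose that $L$ is admissible at $p$. For every $x\in\cM(k)$ and every basis $e_1,\dots,e_r$ of $L$, the elements $p,s(e_1),\dots,s(e_r)$ form a regular sequence in $R$. Consequently, $\cM_{\Z_{(p)}}$ is reduced, and is flat and lci over $\Z_{(p)}$ of relative dimension $20-r$.
\end{theorem}

\begin{proof}
We claim that every irreducible component $Z$ of $\cM_{\F_p}$ has dimension at most $20-r$. Let $(Y,j)$ be a geometric generic point of $Z$, over an algebraically closed field $k'$. Put $N=\Pic(Y)$, and consider the point $y=(Y,\mathrm{id})$ of $\cM_N$. Restriction along $j$ defines a morphism from an open neighborhood of $y$ in $\cM_{N,\F_p}$ to $\cM_{\F_p}$. This morphism sends $y$ to the generic point of $Z$. Using \eqref{eq:tangent}, we get
\[
\dim Z\leq\dim_y\cM_{N,k'}\leq\dim T_y\cM_{N,k'}=20-\dim c_1(N\otimes k').
\]
We now apply Lemma~\ref{lem:chern}. If $Y$ has finite height, the right side is $20-\operatorname{rk}N\leq20-r$. If $Y$ is supersingular, it is at most $\sigma-1$, and $\sigma-1\leq20-r$ by Proposition~\ref{prop:key}. This proves the claim.

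By \eqref{eq:local} and the claim, $R/(p,s(e_1),\dots,s(e_r))$ has dimension at most $20-r$. The ring $R$ is regular of dimension $21$, so these $r+1$ elements form a regular sequence. This gives flatness, the lci property, and the relative dimension. Finally, a flat stack with reduced generic fiber is reduced.
\end{proof}

\section{The Closure of the Primitive Locus}\label{s:closure}

In this section, we find local equations for $\Pbar$ and prove Theorems~\ref{thm:main} and~\ref{thm:closure}. We assume that $L$ is admissible at $p$, and we fix $x=(X,j)\in\cM(k)$. Let $h$ be the height of $X$, let $L^{\mathrm{sat}}$ be the saturation of $L$ in $\Pic(X)$, and put $\Gamma=L^{\mathrm{sat}}/L$.

\subsection{Drinfeld level structures}

Suppose that $\Gamma$ is a $p$-group, and let $c$ be its minimal number of generators. Choose a basis $y_1,\dots,y_r$ of $L^{\mathrm{sat}}$ such that the vectors $e_i=p^{a_i}y_i$ form a basis of $L$, with $a_i\geq1$ for $i\leq c$ and $a_i=0$ for $i>c$. The classes of $p^{a_i-1}y_i$ for $i\leq c$ form a basis of $\Gamma[p]$. For $i\leq c$, set
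\[
z_i:=s(p^{a_i-1}y_i),\qquad\text{so that}\qquad[p](z_i)=s(e_i).
\]
Let $A_0=R/(s(e_{c+1}),\dots,s(e_r))$.

\begin{lemma}\label{lem:drinfeld}
There are surjections $A_0\to A_1\to\dots\to A_c$ with the following properties, for $0\leq i\leq c$.
\begin{enumerate}
\item $A_i\neq0$ if and only if $i\leq h$.
\item The elements $s(e_1),\dots,s(e_i)$ vanish in $A_i$. If $A_i\neq0$, then $A_i$ is the quotient of $R$ by $r-c+i$ elements which, together with $p$, form a regular sequence.
\item An integral point $\phi\colon A_0\to\cO$ factors through $A_i$ if and only if $\phi(z_1),\dots,\phi(z_i)$ are linearly independent elements of the $\F_p$-vector space $G(\fm_\cO)[p]$.
\end{enumerate}
If $c\geq1$, then $A_1=A_0/(g_0(z_1))$, where $g_0(T)=[p](T)/T$.
\end{lemma}

\begin{proof}
The case $i=0$ follows from Theorem~\ref{thm:flat}. Suppose that $A_i$ has been constructed and that $i<c$. If $A_i=0$, take $A_{i+1}=0$.

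Otherwise, for $b\in\F_p^i$ let $\zeta_b=[b_1](z_1)+_G\dots+_G[b_i](z_i)\in A_i$, and set
\[
P_i(T)=\prod_{b\in\F_p^i}(T-\zeta_b).
\]
This is a distinguished polynomial of degree $p^i$. Weierstrass division in $A_i[[T]]$ gives $[p]=g_iP_i+\rho$, where $\rho$ is a polynomial of degree less than $p^i$. Since $[p](\zeta_b)=0$, we have $\rho(\zeta_b)=0$ for all $b$. By (3), the differences $\zeta_b-\zeta_{b'}$ for $b\neq b'$ vanish at no integral point of $A_i$. They are therefore units in $A_i[1/p]$, and the Vandermonde determinant shows that $\rho=0$ over $A_i[1/p]$. By (2), the ring $A_i$ has no $p$-torsion. Hence
\begin{equation}\label{eq:factor}
[p](T)=g_i(T)P_i(T)\quad\text{in }A_i[[T]].
\end{equation}
We define $A_{i+1}=A_i/(g_i(z_{i+1}))$ and check the three properties.

(1) Reducing \eqref{eq:factor} modulo the maximal ideal shows that the reduction of $g_i$ vanishes to order $p^h-p^i$. So $g_i(z_{i+1})$ is a non-unit if and only if $i<h$.

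(2) By \eqref{eq:factor}, the element $s(e_{i+1})=[p](z_{i+1})$ vanishes in $A_{i+1}$. Thus $A_{i+1}/p$ is a quotient of
\[
R/\bigl(p,s(e_1),\dots,s(e_{i+1}),s(e_{c+1}),\dots,s(e_r)\bigr).
\]
This ring has dimension $20-(r-c+i+1)$, by Theorem~\ref{thm:flat}. Since $A_{i+1}$ is defined by $r-c+i+1$ equations, these equations and $p$ form a regular sequence whenever $A_{i+1}\neq0$.

(3) Specialize \eqref{eq:factor} at an integral point $\phi$ of $A_i$. By \eqref{eq:derivative}, all zeros of $[p]$ in $\fm_\cO$ are simple. So the zeros of $g_i$ in $\fm_\cO$ are exactly the $p$-torsion points outside the span of $\phi(z_1),\dots,\phi(z_i)$.
\end{proof}

\begin{proposition}\label{prop:closure}
If $\Gamma$ is not a $p$-group, then $x\notin\Pbar$. If $\Gamma$ is a $p$-group, then the preimage of $\Pbar$ in $\Spec\Ohat_{\cM,x}$ is $\Spec A_c$.
\end{proposition}

\begin{proof}
Write $\Spec A$ for this preimage. By Theorem~\ref{thm:flat}, the stack $\Pbar_{\Z_{(p)}}$ is the reduced closure of $\cP_\Q$. It is therefore flat over $\Z_{(p)}$, and $A$ is flat over $W$. By \S\ref{ss:charzero}, the scheme $\Spec A[1/p]$ is the preimage of $\cP_\Q$, and it is open and closed in the regular scheme $\Spec\Ohat_{\cM,x}[1/p]$.

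Let $\phi$ be an integral point of $\Ohat_{\cM,x}$. By Lemma~\ref{lem:specialization}, it factors through $A$ if and only if $L$ is primitive in $\ker(\phi\circ s)$. Equivalently, the induced map $\Gamma\to G(\fm_\cO)$ is injective.

The group $G(\fm_\cO)$ has no prime-to-$p$ torsion. So if $\Gamma$ is not a $p$-group, then $A[1/p]=0$, and $A=0$ by flatness.

If $\Gamma$ is a $p$-group, injectivity can be tested on $\Gamma[p]$. By Lemma~\ref{lem:drinfeld}, the ring $A_c$ is a $W$-flat quotient of $\Ohat_{\cM,x}$ with the same integral points as $A$. Thus the closed subschemes $\Spec A_c[1/p]$ and $\Spec A[1/p]$ have the same support. This support is open and closed in a reduced scheme, so the two subschemes coincide. Flatness of both rings now gives $A=A_c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that (1) holds, or that $r\leq11$. Then $L$ is admissible at every prime, by Lemma~\ref{lem:admissible}. Theorem~\ref{thm:flat} gives (3) for $\cM$ and for its open substack $\cP$. Proposition~\ref{prop:closure} and Lemma~\ref{lem:drinfeld}(2) give (3) for $\Pbar$. Clearly (3) implies (2).

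If (2) holds, then the nonempty stack $\Pbar$ has nonempty generic fiber. So $\cP$ has a complex point $(X,j)$, and $L\subset\Pic(X)\subset\rH^2(X(\C),\Z)\simeq\Lambda$ is a primitive embedding. This proves (1). The final assertion is Example~\ref{ex:nonflat}.\qed

\subsection{Proof of Theorem~\ref{thm:closure}}

Part (1) follows from Proposition~\ref{prop:closure} and Lemma~\ref{lem:drinfeld}(1).

For (2), note that $\Pbar$ is smooth at $x$ if and only if the $r$ equations defining $A_c$ have independent linear terms modulo $p$. If $c=0$, this is condition (a), by Lemma~\ref{lem:obstruction}(2).

Suppose that $c\geq1$. Then (a) fails, because $e_1\in p\Pic(X)$. One of the equations is
\[
g_0(z_1)\equiv v\,z_1^{p-1}\pmod{(p,\,z_1^{2p-1})},
\]
where $v$ is the coefficient of $T^p$ in $[p](T)$. The element $v$ is a unit if and only if $h=1$. If $a_1\geq2$, then $z_1$ lies in the image of $[p]$, and so has no linear term modulo $p$. Thus the linear term of $g_0(z_1)$ vanishes unless $p=2$, $h=1$, and $a_1=1$. Since $c\leq h$, this is case (b). In that case the linear terms of the equations are nonzero multiples of $c_1(y_1),\dots,c_1(y_r)$, and these are independent by Lemma~\ref{lem:chern}.

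If $p\nmid\disc(L)$, then (a) holds because $c_1$ respects the pairings. If $\Gamma=0$ and $h<\infty$, it holds by Lemma~\ref{lem:chern}.

For (3), a formal group of height $1$ over $R$ is isomorphic to $\widehat{\mathbb{G}}_m$. So we may choose the coordinate on $G$ such that $[p](T)=(1+T)^p-1$. By Lemma~\ref{lem:chern}, the elements $s(y_1),\dots,s(y_r)$ are part of a system of coordinates for $R$ over $W$. The equations for $A_c$ say that $s(y_2)=\dots=s(y_r)=0$ and that $1+s(y_1)$ is a root of the $p^a$-th cyclotomic polynomial.\qed

\begin{example}\label{ex:ordinary}
Let $p$ be odd, and let $X$ be the Kummer surface of a product of two ordinary elliptic curves, so that $h=1$. Choose a primitive sublattice $L'\subset\Pic(X)$ of rank $2$ containing an ample class. Let $L\subset L'$ have index $p$, and take $\cA=L_\R$. Then $(X,L)$ is an ordinary point of $\Pbar\setminus\cP$. Its completed local ring is $W[\zeta_p][[t_1,\dots,t_{18}]]$, which is not formally smooth over $W$.
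\end{example}

\section{Lifts and Very Small Ample Cones}\label{s:lifts}

In this section, we deduce Theorems~\ref{thm:lifting} and~\ref{thm:separated}. Recall that the Picard lattice of a K3 surface over an algebraically closed field of characteristic $0$ embeds primitively in $\Lambda$.

\subsection{Proof of Theorem~\ref{thm:lifting}}

Take $\cA=L_\R$, and let $x\in\cM(k)$ be the point defined by $L\subset\Pic(X)$. If (1) holds, then $L$ embeds primitively in $\Lambda$ and $x\in\Pbar$. So (2) follows from Theorem~\ref{thm:closure}(1). Lemma~\ref{lem:admissible} shows that (2) implies (3).

Assume (3). By Lemma~\ref{lem:drinfeld}, the ring $A_c$ is a nonzero $W$-flat complete intersection of dimension $21-r$. Let $D$ be its quotient by a minimal prime. Then $D$ is a domain of characteristic $0$ and dimension $21-r$.

We claim that $s(\xi)\neq0$ in $D$ for every $\xi\in\Pic(X)\setminus L^{\mathrm{sat}}$. Suppose not, and put $L'=L+\Z\xi$, a lattice of rank $r+1$. Then $D$ is a quotient of a completed local ring of the closure of $\cM_{L',K}$ in $\cM_{L',W}$. By \S\ref{ss:charzero}, this closure has dimension at most $(19-r)+1<\dim D$, a contradiction.

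By Cohen's structure theorem, $D$ is finite over a subring $D_0=W[[x_1,\dots,x_{20-r}]]$. For $\xi\notin L^{\mathrm{sat}}$, the element $s(\xi)$ divides some nonzero $f_\xi\in D_0$. The zero set of $f_\xi$ in $(pW)^{20-r}$ is closed and nowhere dense. There are countably many $\xi$, so Baire's theorem provides a point at which no $f_\xi$ vanishes. Extend it to an integral point $\phi$ of $D$.

By construction, $\ker(\phi\circ s)\subset L^{\mathrm{sat}}$. By Lemma~\ref{lem:drinfeld}(3), the map $\phi\circ s$ kills $L$ and is injective on $L^{\mathrm{sat}}/L$. Hence $\ker(\phi\circ s)=L$, and (1) follows from Lemma~\ref{lem:specialization}.\qed

\subsection{Proof of Theorem~\ref{thm:separated}}\label{ss:cones}

We recall \cite[Definition~3.2]{BBV25}. Consider pairs $(e,\delta)$, where $e\colon L\hookrightarrow\Lambda$ is a primitive embedding and $\delta\in\Lambda$ is a $(-2)$-class, not orthogonal to $e(L)$, such that $e(L)+\Z\delta$ is hyperbolic. Each pair defines a \emph{wall} $e^{-1}(\delta^\perp)\subset L_\R$. The \emph{very small ample cones} are the connected components of the complement of the walls in $\{v\in L_\R\mid v^2>0\}$.

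Let $(X,j)$ be a geometric point of $\cP_{(L,\fa)/\Z[1/n_L]}$, and let $\delta\in\Pic(X)$ be a $(-2)$-class. We claim that $\delta^\perp\cap L_\R$ is a wall. Since $L$ contains an ample class, $\delta$ is not orthogonal to $L$, and $L_\delta:=L+\Z\delta$ is hyperbolic. So it suffices to embed $L_\delta$ in $\Lambda$ in such a way that $L$ is primitive. This is clear in characteristic $0$, and also when $\delta\in L$.

Suppose that $X$ has characteristic $p\nmid n_L$ and that $\delta\notin L$. As $L$ is primitive, $L_\delta$ has rank $r+1$, and $L/pL$ is a hyperplane in $L_\delta/pL_\delta$. Hence $u_p(L_\delta)\leq u_p(L)+1$. If $r\leq10$, then $L_\delta$ is admissible at $p$ by Lemma~\ref{lem:admissible}. If $r\geq11$, it is admissible because
\[
(r+1)+u_p(L_\delta)\leq r+u_p(L)+2\leq21 .
\]
By Theorem~\ref{thm:flat}, the pair $(X,L_\delta)$ lifts to characteristic $0$. The geometric Picard lattice $N'$ of the lift satisfies $L_\delta\subset N'\subset\Pic(X)$, so $L$ is primitive in $N'$. Embedding $N'$ primitively in $\Lambda$ proves the claim.

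It follows that the connected set $j(\fa)$ meets no hyperplane $\delta^\perp$. It contains an ample class, and so it lies in the ample cone of $X$. Thus, for any $v\in\fa\cap L$, the stacks $\cP_{(L,\fa)}$ and $\cP_{(L,\{v\})}$ agree over $\Z[1/n_L]$. The latter is separated, by the Matsusaka--Mumford theorem; see the proof of \cite[Theorem~2.11]{BBV25}.\qed

\section{Brauer Groups in Rank 19}\label{s:brauer}

In this section, we prove Theorem~\ref{thm:brauer}. Fix $M$, and put $\Omega=\Q(\mu_{M^\infty})$.

\subsection{Preliminaries}

By a \emph{Shimura curve} we mean the canonical model over $\Q$, at any level, of the Shimura variety attached to $\SO(\Pi_\Q)$ for a lattice $\Pi$ of signature $(2,1)$. This group is the adjoint group of an indefinite quaternion algebra over $\Q$, possibly split. We use the following results.
\begin{enumerate}
\item[(i)] The geometric components of a Shimura curve are defined over abelian number fields. The Jacobian of its smooth compactification is $\Q$-isogenous to a product of quotients of modular Jacobians $J_1(n)$. This follows from the Jacquet--Langlands correspondence, the Eichler--Shimura relation, and Faltings's isogeny theorem; see \cite[Chapter~3]{YZZ13}.
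\item[(ii)] If $A/\Q$ is a quotient of some $J_1(n)$, then $A(\Q(\mu_{m^\infty}))$ is finitely generated for every $m\geq1$ \cite[Theorem~14.4]{Kat04}.
\item[(iii)] Fix a geometric component of a Shimura curve. The gonality of its connected congruence covers tends to infinity with their degree \cite{Abr96}.
\item[(iv)] A curve over a number field whose geometric gonality exceeds $2d$ has finitely many points of degree at most $d$ \cite{Fre94}.
\end{enumerate}

\begin{lemma}\label{lem:tower}
Let $Y$ be a geometric component of a Shimura curve. If the gonality of $Y$ exceeds $2d$, then $Y$ has finitely many points of degree at most $d$ over $\Omega$.
\end{lemma}

\begin{proof}
We may compactify $Y$. By (i), after replacing $M$ with a multiple, we may assume that $Y$ is defined over $\Omega$. Let $J$ be its Jacobian. By (i) and (ii), the group $J(\Omega)$ is finitely generated.

For each $e\leq d$, choose an effective $\Omega$-rational divisor $D_e$ of degree $e$, if there is one. Let $F$ be a number field over which $Y$, the divisors $D_e$, and all points of $J(\Omega)$ are defined. If $D$ is any effective $\Omega$-rational divisor of degree $e\leq d$, then $[D-D_e]\in J(F)$. So $D$ is linearly equivalent to each of its conjugates over $F$. Since the gonality exceeds $d$, it equals each of them. Thus every point of degree at most $d$ over $\Omega$ has degree at most $d$ over $F$, and (iv) applies.
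\end{proof}

\begin{lemma}\label{lem:single}
Let $X$ be a K3 surface over a number field $F$. The order of $\Br(\Xbar)^{\Gal(\Qbar/k)}\{\ell^\infty\}$ is bounded as $k$ ranges over the extensions of $F\Omega$ of degree at most $d$.
\end{lemma}

\begin{proof}
Let $V$ be the orthogonal complement of $\Pic(\Xbar)$ in $\rH^2(\Xbar,\Q_\ell(1))$. Then $\Br(\Xbar)\{\ell^\infty\}$ is the quotient of $V$ by a Galois-stable lattice. The image $H$ of $\Gal(\Qbar/F\Omega)$ in $\mathrm{GL}(V)$ is a compact $\ell$-adic Lie group, so it has finitely many open subgroups of index at most $d$. Let $H'$ be their intersection. It suffices to show that $V^{H'}=0$, since the group of $H'$-invariants in $\Br(\Xbar)\{\ell^\infty\}$ is then finite.

The subspace $V^{H'}$ is stable under $\Gal(\Qbar/F)$, because $H'$ is characteristic in $H$. As $H/H'$ is finite, there is a finite extension $F'/F$ such that $\Gal(\Qbar/F')$ acts on $V^{H'}$ through the abelian group $\Gal(F'\Omega/F')$.

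Suppose that $V^{H'}\neq0$, and let $\chi$ be the character of an eigenvector in $V^{H'}\otimes\Qbar_\ell$. On an open subgroup we have $\chi=\exp(a\log\chi_\ell)$ for some $a\in\Qbar_\ell$, where $\chi_\ell$ is the cyclotomic character. Since $V$ is Hodge--Tate, $a$ is an integer. Since $V$ is pure of weight $0$, we get $a=0$. So $V$ contains a nonzero vector fixed by an open subgroup of $\Gal(\Qbar/F)$. This contradicts the Tate conjecture for divisors on $X$, which holds by \cite{And96}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:brauer}}

We may assume that $L$ embeds primitively in $\Lambda$. Enlarging $k$ only enlarges the group of invariants. So we may assume that $\Omega\subset k$, and we may pass to extensions of bounded degree at the cost of increasing $d$.

\smallskip
\noindent\emph{Step 1: Reduction to one family.} Fix a very small ample cone $\fa$. By \S\ref{ss:cones}, we have $\cP_{(L,\fa)/\Q}=\cP_{(L,\{v\})/\Q}$ for any $v\in\fa\cap L$. This stack is therefore separated and of finite type. Let $C$ be its finite \'etale cover parametrizing bases of $\rH^2(X,\mu_3)$. The objects of $C$ have no nontrivial automorphisms, so $C$ is a smooth curve with a universal family $f\colon\cX\to C$.

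Let $X/k$ be as in the theorem. By \cite[Corollary~3.10]{BBV25}, the surface $\Xbar$ has a primitive $(L,\fa)$-polarization. After an extension of degree at most $\#\mathrm{GL}_{22}(\F_3)$, the Galois action on $\rH^2(\Xbar,\mu_3)$ is trivial. The action on $\Pic(\Xbar)$ is then trivial too, since it has finite image and is trivial modulo $3$. Hence $X$ becomes the fiber $\cX_x$ over a point $x\in C(k)$. Adjoining a fixed number field $F$ to $k$, we may replace $C$ with one of its geometric components, defined over $F$.

\smallskip
\noindent\emph{Step 2: Comparison with a Shimura curve.} Let $\Pi$ be the orthogonal complement of $L$ in the integral cohomology of a complex fiber of $f$. It has signature $(2,1)$. The local system $\T'=R^2f_*\Z_\ell(1)/(L\otimes\Z_\ell)$ on $C$ has fiber $\Pi^\vee\otimes\Z_\ell$. Let $S$ be the Shimura curve whose level is the principal congruence subgroup of level $3$ in $\SO(\Pi\otimes\widehat\Z)$. Let $\T$ be the local system on $S$ attached to $\Pi^\vee\otimes\Z_\ell$.

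The period map $\pi\colon C_\C\to S_\C$ is non-constant by the local Torelli theorem, and algebraic by Borel's theorem. It comes with an isometry $\iota\colon\pi^*\T\to\T'$. There are only finitely many non-constant maps from $C_\C$ to a given hyperbolic curve, so $\pi$ is defined over a number field. The geometric monodromy of $\T'$ is Zariski dense in $\SO(\Pi)$, and hence absolutely irreducible. So every Galois conjugate of $\iota$ over that number field equals $\pm\iota$. After enlarging $F$, we may assume that $\pi$ and $\iota$ are defined over $F$. From now on $F\subset k$, and $d$ is fixed.

\smallskip
\noindent\emph{Step 3: Finitely many exceptional points.} Let $S^\circ$ be the geometric component of $S$ containing $\pi(C)$. Let $S_m\to S$ be the cover parametrizing elements of exact order $\ell^m$ in $\T/\ell^m\T$. It is a disjoint union of Shimura curves.

The least degree of a geometric component of $S_m$ over $S^\circ$ tends to infinity with $m$. Otherwise, by compactness, some primitive vector of $\Pi^\vee\otimes\Z_\ell$ would have a finite orbit under the geometric monodromy, contrary to Zariski density. By (iii), we can therefore fix $m$ so that all these components have gonality greater than $2d$.

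Call a point $x\in C(\Qbar)$ \emph{exceptional} if it is defined over some field $k\supset F\Omega$ with $[k:\Omega]\leq d$ such that $\Gal(\Qbar/k)$ fixes an element of order $\ell^m$ in $\T'_x/\ell^m\T'_x$. For such a point, $\pi(x)$ lifts to $S_m(k)$. By Lemma~\ref{lem:tower}, there are finitely many exceptional points.

\smallskip
\noindent\emph{Step 4: The bound.} Suppose that $x\in C(k)$ is not exceptional, and put $X=\cX_x$. Then $\Pic(\Xbar)=L$, since otherwise a generator of $\Pic(\Xbar)/L\simeq\Z$ would give an invariant element of order $\ell^m$. The Kummer sequence now identifies $\Br(\Xbar)[\ell^m]$ with $\T'_x/\ell^m\T'_x$. So $\Br(\Xbar)$ has no invariant class of order $\ell^m$, and
\[
\#\Br(\Xbar)^{\Gal(\Qbar/k)}\{\ell^\infty\}\leq\ell^{3(m-1)} .
\]
For each of the finitely many exceptional points $x$, Lemma~\ref{lem:single} applied to $\cX_x$ over $F(x)$ gives a bound. We take $B$ to be the largest of all these bounds.\qed

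\end{document}
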